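\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{propositioni}[theoremi]{Proposition}
\newtheorem{corollaryi}[theoremi]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{org}{Organization}
\newtheorem*{conv}{Conventions}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
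\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\ddef}{\mathsf{def}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the classification of substructures]{A short proof of the classification of substructures of extriangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enomoto proved that the closed subbifunctors of a skeletally small extriangulated category correspond bijectively to the Serre subcategories of its category of defects. We give a short proof of this theorem directly from the axioms. We regard the defect of an extension as the module generated by that extension, and read off kernels and cokernels from explicit formulas. No effaceable modules, coherent modules or weak pullbacks are needed. The same argument applies to $n$-exangulated categories, without assuming the existence of weak kernels.
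\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The \emph{extriangulated categories} $(\CC,\E,\fs)$ of Nakaoka and Palu \cite{NP} provide one framework for exact and triangulated categories. In such a category, each \emph{extension} $\delta\in\E(C,A)$ is realized by a \emph{conflation} $A\to B\to C$. Restricting $\fs$ to a \emph{closed} subbifunctor of $\E$ produces a smaller structure of the same kind, and Enomoto \cite{Eno} classified these substructures. His invariant is the \emph{defect} of a conflation, the cokernel of $\CC(-,B)\to\CC(-,C)$, which was introduced in this setting by Ogawa \cite{Oga}.

The proof in \cite{Eno} first identifies the category $\ddef\E$ of defects with the category of effaceable coherent $\CC$-modules. This relies on three lemmas adapted from \cite{Oga}, on the theory of coherent modules \cite{Her}, and on a weak pullback construction from \cite{LN}. The result is then applied to each closed subbifunctor, which is an extriangulated structure by \cite{INP}. A separate comparison of presentations \cite[Lemma 3.1]{Eno} shows that a closed subbifunctor is determined by its defects. Hu, Ma, Zhang and Zhou \cite{HMZZ} simplified this last step and extended the theorem to $n$-exangulated categories. They keep the plan of first embedding $\ddef\E$ as a Serre subcategory of a category of finitely presented modules, and they assume that $\CC$ has weak kernels. For related work on subbifunctors that need not be closed, see \cite{BBGH}.

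The purpose of this note is to replace this preparation by one computation. The defect of $\delta\in\E(C,A)$ is isomorphic to the submodule $\gen{\delta}$ of $\E(-,A)$ generated by $\delta$. We work with these submodules throughout. A morphism out of $\gen{\delta}$ is determined by its value on $\delta$. This value is itself an extension, and its conflation gives both the kernel and the cokernel.

\begin{propositioni}[= Proposition \ref{prop:formula}]\label{prop:A}
Let $f\colon\gen{\delta}\to\gen{\delta'}$ be a morphism of $\CC$-modules, and let $A'\xrightarrow{x}B\xrightarrow{y}C$ realize the extension $f(\delta)$. Then $f(\delta)=a_*\delta$ for some morphism $a$, and
\[
\Ker f=\gen{y^*\delta},\qquad \Img f=\gen{a_*\delta},\qquad \Coker f\cong\gen{x_*\delta'}.
\]
\end{propositioni}

These formulas show that $\ddef\E$ is abelian, and they list its short exact sequences. From them we obtain the classification in its full generality.

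\begin{theoremi}[{\cite[Theorem B]{Eno}}]\label{thm:main}
For every skeletally small extriangulated category $(\CC,\E,\fs)$, the category $\ddef\E$ is abelian, and $\F\mapsto\ddef\F$ is an isomorphism between the following posets, both ordered by inclusion.
\begin{enumerate}
\item Closed subbifunctors of $\E$.
\item Serre subcategories of $\ddef\E$.
\end{enumerate}
\end{theoremi}

Our proof uses only the axioms and elementary facts on abelian categories. Several of its ingredients come from earlier work. The isomorphism between the defect and $\gen{\delta}$ is noted in \cite{Oga}, and it is used at the end of the proof of \cite[Lemma 3.1]{Eno}. That morphisms of defects come from morphisms of conflations is familiar; see the proof of \cite[Lemma 2.6]{Oga}. The idea of annihilating an element by two successive deflations is that of \cite[Lemma 2.3]{Oga}. The inverse map in Theorem \ref{thm:main}, and the cokernel sequence showing that its values are closed, are Enomoto's. The simplification lies in computing inside the modules $\E(-,A)$, so that the bijection can be checked on single extensions.

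Since only the first and last morphisms of a conflation enter the argument, it also removes the weak kernel hypothesis from \cite[Theorem 4.6]{HMZZ}.

\begin{corollaryi}\label{cor:C}
Theorem \ref{thm:main} holds for every skeletally small $n$-exangulated category.
\end{corollaryi}

\begin{org}
Section \ref{sec2} derives Proposition \ref{prop:A} from the axioms, and Section \ref{sec3} deduces Theorem \ref{thm:main}. Section \ref{sec4}, which is not needed for the theorem, recovers Enomoto's result on coherent modules and proves Corollary \ref{cor:C}.
\end{org}

\begin{conv}
Subcategories are full and closed under isomorphisms. We write $\Mod\CC$ for the abelian category of additive contravariant functors from $\CC$ to abelian groups. A module is \emph{finitely generated} if it is a quotient of a representable one. A \emph{Serre subcategory} of an abelian category is a subcategory containing $0$ which contains the middle term of a short exact sequence if and only if it contains both end terms.
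\end{conv}

\section{Preliminaries}\label{sec2}

\emph{We fix a skeletally small extriangulated category $(\CC,\E,\fs)$.}

\subsection{Basic properties of conflations}

For $\delta\in\E(C,A)$, $a\colon A\to A'$ and $c\colon C'\to C$, we write $a_*\delta=\E(C,a)(\delta)$ and $c^*\delta=\E(c,A)(\delta)$. These two operations commute. If $A\xrightarrow{x}B\xrightarrow{y}C$ realizes $\delta$, we call $y$ a \emph{deflation of $\delta$}.

We need the following parts of the definition \cite[Definition 2.12]{NP}, which is self-dual. Let $A\xrightarrow{x}B\xrightarrow{y}C$ and $A'\xrightarrow{x'}B'\xrightarrow{y'}C'$ realize $\delta$ and $\delta'$.
\begin{itemize}[leftmargin=5em]
\item[(ET2)] If $a_*\delta=c^*\delta'$, then $y'b=cy$ for some $b\colon B\to B'$. Zero extensions are realized by split sequences.
\item[(ET3)$^{\op}$] If $y'b=cy$, then $a_*\delta=c^*\delta'$ for some $a\colon A\to A'$.
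\item[(ET4)$^{\op}$] A composite of two deflations is a deflation.
\end{itemize}

The next lemma is part of \cite[Proposition 3.3]{NP}. We include its proof for completeness.

\begin{lemma}\label{lem:basic}
Let $A\xrightarrow{x}B\xrightarrow{y}C$ realize $\delta$, and let $X\in\CC$.
\begin{enumerate}
\item For $c\colon X\to C$, we have $c^*\delta=0$ if and only if $c$ factors through $y$. In particular, $y^*\delta=0$.
\item For $\eta\in\E(C,X)$, we have $y^*\eta=0$ if and only if $\eta=a_*\delta$ for some $a\colon A\to X$.
\item For $\eta\in\E(X,A)$, we have $x_*\eta=0$ if and only if $\eta=c^*\delta$ for some $c\colon X\to C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Compare $0\in\E(X,0)$, which is realized by $0\to X\xrightarrow{\id}X$, with $\delta$. The two implications are then (ET2) and (ET3)$^{\op}$.

(2) We have $y^*a_*\delta=a_*y^*\delta=0$. Conversely, let $y^*\eta=0$ and let $y'$ be a deflation of $\eta$. Then $y=y'b$ for some $b$ by (1), and (ET3)$^{\op}$ with $c=\id_C$ gives $\eta=a_*\delta$.

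(3) This is dual to (2).
\end{proof}

An \emph{additive subbifunctor} $\F$ of $\E$ is a family of subgroups $\F(C,A)\subset\E(C,A)$ stable under all $a_*$ and $c^*$. We abbreviate $\delta\in\F(C,A)$ to $\delta\in\F$, and call a deflation of such a $\delta$ an \emph{$\F$-deflation}.

\begin{definition}[{\cite[Definitions 2.2 and 2.8]{Eno}, \cite[Definition 2.4]{Oga}}]
Let $\F$ be an additive subbifunctor of $\E$.
\begin{enumerate}
\item $\F$ is \emph{closed} if every composite of two $\F$-deflations is an $\F$-deflation.
\item $\ddef\F$ is the subcategory of $\Mod\CC$ formed by the modules isomorphic to $\Coker\CC(-,y)$ for some $\F$-deflation $y$.
\end{enumerate}
\end{definition}

\subsection{Defects as cyclic modules}

For $\delta\in\E(C,A)$, let $\gen{\delta}$ be the submodule of $\E(-,A)$ given by
\[
\gen{\delta}(X)=\{c^*\delta\mid c\in\CC(X,C)\}.
\]
It is the image of the morphism $\CC(-,C)\to\E(-,A)$, $c\mapsto c^*\delta$. Hence Lemma \ref{lem:basic}(1) gives
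\begin{equation}\label{eq:cyclic}
\Coker\CC(-,y)\cong\gen{\delta}\qquad\text{for every deflation $y$ of $\delta$.}
\end{equation}
So, up to isomorphism, the objects of $\ddef\F$ are the $\gen{\delta}$ with $\delta\in\F$. By the Yoneda lemma, \emph{the objects of $\ddef\E$ are, up to isomorphism, the finitely generated submodules of the modules $\E(-,A)$.}

\begin{proposition}\label{prop:formula}
Let $\delta\in\E(C,A)$ and $\delta'\in\E(C',A')$, and let $f\colon\gen{\delta}\to\gen{\delta'}$ be a morphism. Put $\eta=f(\delta)\in\E(C,A')$, and let $A'\xrightarrow{x}B\xrightarrow{y}C$ realize $\eta$. Then the following hold.
\begin{enumerate}
\item $\Img f=\gen{\eta}$, and $\eta=a_*\delta$ for some $a\colon A\to A'$.
\item $\Ker f=\gen{y^*\delta}$.
\item $\Coker f\cong\gen{x_*\delta'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By naturality, $f(c^*\delta)=c^*\eta$ for every morphism $c$ ending at $C$.

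(1) This identity gives $\Img f=\gen{\eta}$. Taking for $c$ a deflation of $\delta$, it also gives $c^*\eta=0$, so $\eta=a_*\delta$ by Lemma \ref{lem:basic}(2).

(2) By Lemma \ref{lem:basic}(1), $c^*\eta=0$ if and only if $c=yb$ for some $b$. Thus $\Ker f$ consists of the elements $b^*y^*\delta$.

(3) The morphism $x_*\colon\E(-,A')\to\E(-,B)$ maps $\gen{\delta'}$ onto $\gen{x_*\delta'}$. By Lemma \ref{lem:basic}(3), its kernel is $\gen{\eta}=\Img f$.
\end{proof}

\begin{proposition}\label{prop:def}
The following hold.
\begin{enumerate}
\item $\ddef\E$ is closed under finite direct sums, kernels and cokernels in $\Mod\CC$. Hence it is abelian, and its inclusion into $\Mod\CC$ is exact.
\item For an additive subbifunctor $\F$ and an extension $\delta$, we have $\delta\in\F$ if and only if $\gen{\delta}\in\ddef\F$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $0=\gen{0}$, and $\gen{\delta}\oplus\gen{\delta'}$ is a finitely generated submodule of $\E(-,A\oplus A')$. Kernels and cokernels are given by Proposition \ref{prop:formula}.

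(2) The ``only if'' part is \eqref{eq:cyclic}. Conversely, take an isomorphism $\gen{\zeta}\to\gen{\delta}$ with $\zeta\in\F$. Proposition \ref{prop:formula}(1) gives $\gen{\delta}=\gen{a_*\zeta}$ for some $a$. Thus $\delta=c^*a_*\zeta$ for some $c$, and $\delta\in\F$.
\end{proof}

\section{Proof of the main theorem}\label{sec3}

The category $\ddef\E$ is abelian by Proposition \ref{prop:def}(1). We define maps in both directions between the posets of Theorem \ref{thm:main}.

\medskip
\noindent{\bf From closed subbifunctors to Serre subcategories.}

Let $\F$ be closed. We show that $\ddef\F$, which contains $0$, is a Serre subcategory of $\ddef\E$. By Proposition \ref{prop:formula}, every short exact sequence in $\ddef\E$ is isomorphic to one of the form
\[
0\longrightarrow\gen{y^*\delta}\longrightarrow\gen{\delta}\longrightarrow\gen{a_*\delta}\longrightarrow0,
\]
where $y$ is a deflation of $a_*\delta$. By Proposition \ref{prop:def}(2), we therefore have to prove
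\[
\delta\in\F\quad\Longleftrightarrow\quad y^*\delta\in\F\ \text{ and }\ a_*\delta\in\F.
\]
The implication $\Rightarrow$ holds because $\F$ is a subbifunctor. For $\Leftarrow$, let $z$ be a deflation of $y^*\delta$. Both $y$ and $z$ are $\F$-deflations, so $yz$ is a deflation of some $\zeta\in\F$. Since $(yz)^*\delta=z^*(y^*\delta)=0$, Lemma \ref{lem:basic}(2) gives $\delta=a'_*\zeta$ for some $a'$. Hence $\delta\in\F$.

\medskip
\noindent{\bf From Serre subcategories to closed subbifunctors.}

For a Serre subcategory $\cS$ of $\ddef\E$, put
\[
\F_\cS(C,A)=\{\delta\in\E(C,A)\mid\gen{\delta}\in\cS\}.
\]

\underline{$\F_\cS$ is an additive subbifunctor.}
It contains the zero extensions. Let $\delta,\delta'\in\F_\cS(C,A)$. In $\ddef\E$, the module $\gen{c^*\delta}$ is a subobject of $\gen{\delta}$, and $\gen{a_*\delta}$ is a quotient of $\gen{\delta}$. Moreover, $\gen{\delta-\delta'}$ is a subobject of $\gen{\delta}+\gen{\delta'}$, which is a quotient of $\gen{\delta}\oplus\gen{\delta'}$ in $\ddef\E$. So $c^*\delta$, $a_*\delta$ and $\delta-\delta'$ lie in $\F_\cS$.

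\underline{$\F_\cS$ is closed.}
Let $y$ and $z$ be composable $\F_\cS$-deflations. By (ET4)$^{\op}$, $yz$ is a deflation of some extension $\zeta$. Consider the usual exact sequence for the cokernel of a composite,
\[
\Coker\CC(-,z)\longrightarrow\Coker\CC(-,yz)\longrightarrow\Coker\CC(-,y)\longrightarrow0.
\]
By \eqref{eq:cyclic}, its outer terms lie in $\cS$ and its middle term is isomorphic to $\gen{\zeta}$. It is an exact sequence in $\ddef\E$, so $\gen{\zeta}\in\cS$. Thus $yz$ is an $\F_\cS$-deflation.

\medskip
\noindent{\bf The two maps are mutually inverse.}

The equality $\F_{\ddef\F}=\F$ is Proposition \ref{prop:def}(2). The equality $\ddef\F_\cS=\cS$ holds because every object of $\cS$ is isomorphic to some $\gen{\delta}$. Both maps preserve inclusions, and Theorem \ref{thm:main} follows. \qed

\section{Coherent modules and higher defects revisited}\label{sec4}

A module is \emph{coherent} if it and all its finitely generated submodules are finitely presented. The category $\coh\CC$ of such modules is closed under kernels, cokernels and extensions in $\Mod\CC$ \cite[Proposition 1.5]{Her}. The following result is the starting point of the proof in \cite{Eno}. We did not need it, but it follows quickly from Section \ref{sec2}.

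\begin{proposition}[{\cite[Proposition A]{Eno}}]
The defects form a Serre subcategory of $\coh\CC$.
\end{proposition}

\begin{proof}
Defects are finitely presented, and their finitely generated submodules are again defects. So $\ddef\E$ lies in $\coh\CC$ and is closed under subobjects there. By Proposition \ref{prop:def}(1), it is then closed under quotients in $\coh\CC$ as well.

Let $M$ be a coherent module, generated by $m\in M(C)$, with a submodule $L$ such that $L$ and $M/L$ are defects. Every element of a module $\gen{\delta}$ is an extension, and so is annihilated by a deflation. Hence there are deflations $y\colon B\to C$ and $z\colon D\to B$ with $M(y)(m)\in L(B)$ and $M(yz)(m)=0$. Then $M$ is a coherent quotient of the defect $\Coker\CC(-,yz)$, and is therefore a defect.
\end{proof}

Finally, let $(\CC,\E,\fs)$ be a skeletally small $n$-exangulated category in the sense of \cite{HLN}. An extension $\delta\in\E(C,A)$ is now realized by complexes
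\[
A\xrightarrow{x}B_1\to\cdots\to B_n\xrightarrow{y}C,
\]
and $y$ is again called a deflation of $\delta$. The categories $\ddef\F$ are defined as before. We use three facts.
\begin{enumerate}
\item The following sequences, whose unlabelled maps are induced by $\delta$, are exact \cite[Definition 2.22 and Lemma 3.5]{HLN}:
\begin{gather*}
\CC(-,B_n)\xrightarrow{\CC(-,y)}\CC(-,C)\longrightarrow\E(-,A)\xrightarrow{x_*}\E(-,B_1),\\
\CC(A,-)\longrightarrow\E(C,-)\xrightarrow{y^*}\E(B_n,-).
\end{gather*}
\item Deflations are closed under composition \cite[Definition 2.32]{HLN}.
\item An additive subbifunctor $\F$ is closed in the sense of \cite{HLN} if and only if $\F$-deflations are closed under composition \cite[Proposition 3.16]{HLN}.
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Fact (1) gives the three assertions of Lemma \ref{lem:basic}. After that lemma, Sections \ref{sec2} and \ref{sec3} use only its assertions, fact (2), and the description of closedness in fact (3). They never use that the target of $x$ equals the source of $y$. The proof of Theorem \ref{thm:main} therefore applies unchanged.
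\end{proof}

\end{document}
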